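\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ed}{^{\epsilon,\delta}}
\newcommand{\fSet}{L^2(\M^{-1})}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
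\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the joint diffusion and averaging limit\\ for a stochastic kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a linear kinetic equation with collision time $\epsilon^2$ and a random absorption rate with correlation time $\delta^2$. Br\'ehier and Rakotonirina-Ricquebourg proved that its density converges to the solution of a diffusion equation when $\epsilon$ and $\delta$ vanish independently. We derive their two convergence theorems from one pathwise estimate, obtained by subtracting two Duhamel formulas. The proof uses no martingales, stopping times, compactness arguments or velocity averaging. It also shows that the strong $L^2$ convergence needs no non-degeneracy condition on the velocities.
\end{abstract}

\section{Introduction}

The subject of this paper is the kinetic equation
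\begin{equation}\label{eq:kinetic}
\partial_t f\ed+\Bigl(\frac{a(v)}{\epsilon}+b(v)\Bigr)\cdot\nabla_x f\ed+\sigma(m^\delta(t))f\ed=\frac{\rho\ed\M-f\ed}{\epsilon^2},
\qquad \rho\ed=\int_V f\ed\,d\mu,
\end{equation}
for $t\ge0$, $x\in\T^d$ and $v\in V$, with $f\ed(0)=f_0\ed$. It describes particles which relax to an equilibrium $\M(v)$, and which are absorbed or created at a random rate. This rate is driven by $m^\delta(t)=m(t/\delta^2)$, where $m$ is a mixing Markov process. Br\'ehier and Rakotonirina-Ricquebourg~\cite{BR} proved that, as $(\epsilon,\delta)\to(0,0)$, the density $\rho\ed$ converges in distribution to the solution of
\begin{equation}\label{eq:limit}
\partial_t\bar\rho+J\cdot\nabla\bar\rho+\bar\sigma\bar\rho=\dv(K\nabla\bar\rho),\qquad\bar\rho(0)=\bar\rho_0,
\end{equation}
whose coefficients are given in~\eqref{eq:coefficients}. The convergence holds in $\C^0([0,T],H^{-\varsigma}(\T^d))$ for every $\varsigma>0$. Under a non-degeneracy condition on $a$ and $\mu$, it also holds in $L^2([0,T]\times\T^d)$.

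Two classical mechanisms act together here. The limit $\epsilon\to0$ is a diffusion approximation, see~\cite{Kurtz,BLP,BSS}. For deterministic equations, strong convergence has been obtained, among other methods, by compensated compactness~\cite{LT}, by energy identities~\cite{BBGS}, and recently by Wild sums~\cite{CMT}. The limit $\delta\to0$ is an averaging principle, see~\cite{BM,Kha}.

To our knowledge, the only proof of the joint limit is the one in~\cite{BR}. It adapts the method of~\cite{DV,RR}, where the noise is stronger and survives in the limit. Its ingredients are a martingale problem, a perturbed test function with four correctors, two stopping times, tightness in a Skorokhod space and a velocity averaging lemma.

We give a direct proof of both results of~\cite{BR}, under weaker hypotheses (Theorems~\ref{thm:weak} and~\ref{thm:strong}). The absorption term carries no singular factor, so it can be treated as a perturbation of the semigroup $S_\epsilon$ of the equation with $\sigma=0$. We compare the resulting Duhamel formula with that of~\eqref{eq:limit} and apply Gronwall's lemma. The errors due to $\epsilon$ and to $\delta$ appear in separate terms, so the relative size of the two parameters plays no role. The key estimate is
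\begin{equation}\label{eq:key}
\int_0^\infty\norm{S_\epsilon(t)h}^2\,dt\le\epsilon^2\norm{h}^2\qquad\text{if $h$ has zero velocity average.}
\end{equation}
It follows from the dissipation identity for the adjoint semigroup, because on each Fourier mode the equilibria form a line. It controls the initial layer without velocity averaging, and it gives the diffusion limit of $S_\epsilon$ with a single corrector.

Most of these tools are borrowed. The Fourier analysis of kinetic semigroups goes back to Ellis and Pinsky~\cite{EP}, and its combination with Duhamel's formula is familiar from hydrodynamic limits~\cite{BU,GL}. In particular, Gervais and Lods~\cite[Section~4]{GL} use duality to prove time-integrated bounds, after a spectral decomposition of the semigroup. Our corrector is the first term of the Hilbert expansion, used as in~\cite{Kurtz,BSS}. Integrating a fast coefficient by parts in time is the usual device of averaging theory~\cite{BM}, and the primitive of $\sigma(m^\delta)-\bar\sigma$ also appears in~\cite{BR}. Our contribution is the reduction of the joint limit to~\eqref{eq:key}. We know no reference for~\eqref{eq:key} in this form, although it is elementary.

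Sections~\ref{sec:setting} and~\ref{sec:results} contain the assumptions and the theorems. In Section~\ref{sec:description} we state three auxiliary estimates and deduce the theorems from them. The estimates are proved in Section~\ref{sec:proofs}.

\section{Setting}\label{sec:setting}

\subsection{Notation}

Fix $T>0$ and let $\epsilon,\delta\in(0,1]$. For a Banach space $Y$, write $\C^0_TY=\C^0([0,T],Y)$ and $L^p_TY=L^p([0,T],Y)$. On $\T^d=\R^d/\Z^d$, the Fourier coefficient of a function $u$ at $k\in2\pi\Z^d$ is denoted by $\hat u_k$. We set $\omega_k=1+|k|^2$ and $\norm{\rho}_{H^\theta_x}^2=\sum_k\omega_k^\theta|\hat\rho_k|^2$. Let
\[
X=H^n_x,\qquad n=\lfloor d/2\rfloor+2.
\]
Since $n>d/2$ and $n\ge2$, the Hilbert space $X$ embeds in $\C^0(\T^d)$ and in $H^2_x$, and $\norm{gg'}_X\le C\norm{g}_X\norm{g'}_X$ (see~\cite[Chapter~4]{AF}).

The letter $C$ stands for deterministic constants which depend only on $d$, $T$ and the data in Assumptions~\ref{ass:coefficients} and~\ref{ass:m}. A family of random variables $Y_i$ is \emph{bounded in probability} if $\sup_i\PP(|Y_i|>M)\to0$ as $M\to\infty$.

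\subsection{Assumptions on the coefficients}

Let $(V,\mu)$ be a $\sigma$-finite measure space and let $E$ be a Banach space.

\begin{assumption}\label{ass:coefficients}
The function $\M$ is positive and $\int_V\M\,d\mu=1$. The fields $a,b:V\to\R^d$ are measurable and bounded, and $\int_Va\M\,d\mu=0$. The map $\sigma:E\to X$ is Lipschitz continuous.
\end{assumption}

We use the Hilbert spaces
\[
\VV=L^2(V,\M d\mu;\mathbb C),\qquad \HH=L^2(\T^d\times V,dx\,\M d\mu).
\]
The norm of $\HH$ is written $\norm{\cdot}$, so that $\norm{u}^2=\sum_k\norm{\hat u_k}_\VV^2$. The map $f\mapsto f/\M$ is an isometry from $\fSet=L^2(\T^d\times V,dx\,\M^{-1}d\mu)$ onto $\HH$. We identify $L^2_x$ with the functions in $\HH$ that do not depend on $v$. On both $\VV$ and $\HH$, the operators
\[
Pu=\int_Vu\,\M\,d\mu,\qquad Qu=u-Pu
\]
are orthogonal projections. Note that $\norm{gu}\le C\norm{g}_X\norm{u}$ for $g\in X$ and $u\in\HH$.

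\subsection{Assumptions on the driving process}

Let $m_\ell$ be a measurable, time-homogeneous Markov process in $E$, started from $\ell$. Set $m=m_{\ell_0}$ for a fixed $\ell_0\in E$.

\begin{assumption}\label{ass:m}
One has $\sup_{t\ge0}\E\norm{m(t)}_E^2<\infty$, and the process has an invariant probability measure $\nu$ with a finite first moment. Moreover, there is $\gamma_{\rm mix}\in L^1(\R^+)$ such that, for all $\ell,\ell'\in E$, the processes $m_\ell$ and $m_{\ell'}$ can be coupled so that
\[
\E\norm{m_\ell(t)-m_{\ell'}(t)}_E\le\gamma_{\rm mix}(t)\norm{\ell-\ell'}_E,\qquad t\ge0.
\]
\end{assumption}

\section{Main result}\label{sec:results}

\subsection{The model and its limit}

Set $u=f\ed/\M$ and $q(t)=\sigma(m^\delta(t))$, leaving the dependence on $\epsilon$ and $\delta$ implicit. Then $\rho\ed=Pu$, and $q\in L^2_TX$ almost surely. As in~\cite{BR}, solutions of~\eqref{eq:kinetic} are mild solutions in $\C^0_T\fSet$ with respect to free transport. Equivalently, $u\in\C^0_T\HH$ and its Fourier coefficients solve, in integrated form,
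\[
\frac{d}{dt}\hat u_k=G_k\hat u_k-\widehat{(qu)}_k,\qquad G_k=-ik\cdot\Bigl(\frac a\epsilon+b\Bigr)-\frac{Q}{\epsilon^2}.
\]
The operator $G_k$ is bounded on $\VV$, and $G_k^*=G_{-k}$. Its transport part is skew-adjoint, hence
\begin{equation}\label{eq:dissipation}
\norm{e^{tG_k}y}_\VV^2+\frac{2}{\epsilon^2}\int_0^t\norm{Qe^{sG_k}y}_\VV^2\,ds=\norm{y}_\VV^2,\qquad y\in\VV.
\end{equation}
The Fourier multipliers $e^{tG_k}$ therefore define a strongly continuous contraction semigroup $S_\epsilon(t)$ on $\HH$, and~\eqref{eq:kinetic} is equivalent to
\begin{equation}\label{eq:duhamel}
u(t)=S_\epsilon(t)u_0-\int_0^tS_\epsilon(t-s)\bigl[q(s)u(s)\bigr]ds,\qquad u_0=f_0\ed/\M.
\end{equation}
Picard iteration gives a unique solution in $\C^0_T\HH$.

The coefficients of the limit equation are
\begin{equation}\label{eq:coefficients}
K=\int_Va\otimes a\,\M\,d\mu,\qquad J=\int_Vb\,\M\,d\mu,\qquad\bar\sigma=\int_E\sigma\,d\nu\in X.
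\end{equation}
The operator $\A=\dv(K\nabla\,\cdot\,)-J\cdot\nabla$ has symbol $-\lambda_k$, where $\lambda_k=k\cdot Kk+ik\cdot J$. As $\operatorname{Re}\lambda_k\ge0$, the multipliers $e^{-t\lambda_k}$ define a strongly continuous contraction semigroup $S(t)$ on every $H^\theta_x$. A \emph{weak solution} of~\eqref{eq:limit} is a function $\bar\rho\in L^\infty_TL^2_x$ such that
\[
(\bar\rho(t),\xi)_{L^2_x}=(\bar\rho_0,\xi)_{L^2_x}+\int_0^t\bigl(\bar\rho(s),\A^*\xi-\bar\sigma\xi\bigr)_{L^2_x}\,ds,\qquad \xi\in H^2_x,\ t\in[0,T].
\]
For random data this is understood pathwise, and processes are identified up to modification. Testing with Fourier modes shows that the definition is equivalent to
\begin{equation}\label{eq:duhamel-limit}
\bar\rho(t)=S(t)\bar\rho_0-\int_0^tS(t-s)\bigl[\bar\sigma\bar\rho(s)\bigr]ds.
\end{equation}
Multiplication by $\bar\sigma$ is bounded on $L^2_x$ and on $X$. By Picard iteration, there is thus a unique weak solution $\bar\rho(t)=\bar S(t)\bar\rho_0$, and
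\begin{equation}\label{eq:Sbar}
\bar S\text{ is a bounded linear map from $L^2_x$ to $\C^0_TL^2_x$, and from $X$ to $\C^0_TX$.}
\end{equation}

\subsection{Convergence results}

\begin{assumption}\label{ass:f0}
The norms $\norm{f_0\ed}_{\fSet}$ are bounded in probability. As $(\epsilon,\delta)\to(0,0)$, the densities $\rho_0\ed=\int_Vf_0\ed\,d\mu$ converge in distribution in $L^2_x$ to a random variable $\bar\rho_0$.
\end{assumption}

The initial data may depend on $m$, and they need not be close to equilibrium. Let $\bar\rho$ be the weak solution of~\eqref{eq:limit}.

\begin{theorem}\label{thm:weak}
Under Assumptions~\ref{ass:coefficients}--\ref{ass:f0}, for every $\varsigma>0$, $\rho\ed\to\bar\rho$ in distribution in $\C^0_TH^{-\varsigma}_x$ as $(\epsilon,\delta)\to(0,0)$. If $\bar\rho_0$ is deterministic, the convergence holds in probability.
\end{theorem}

\begin{theorem}\label{thm:strong}
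Under the same assumptions, $\rho\ed\to\bar\rho$ in distribution in $L^2_TL^2_x$, and $f\ed\to\bar\rho\M$ in distribution in $L^2_T\fSet$. If $\bar\rho_0$ is deterministic, both convergences hold in probability.
\end{theorem}

\subsection{Discussion}

These statements contain Theorems~3.2 and~3.3 of~\cite{BR}, because our assumptions follow from Assumptions~1--4 and~6 there. Indeed, that paper takes $\sigma$ Lipschitz with values in $\C^n(\T^d)\subset X$. It also requires moments of order $\gamma>2$ for the local suprema of $m$, and moments of order $12$ for the initial data.

Two hypotheses of~\cite{BR} are dropped altogether: Assumption~5, on the generator of $m$, and Assumption~7, which serves for velocity averaging. Thus Theorem~\ref{thm:strong} also covers discrete velocities and singular matrices $K$. The proof gives a rate as well, see Remark~\ref{rem:rate}.

\section{Description of the proof}\label{sec:description}

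\subsection{Three estimates}

The first estimate involves only $\epsilon$.

\begin{proposition}\label{prop:semigroup}
Let $h\in\HH$ with $Ph=0$, and let $\phi\in H^2_x$. For $t\in[0,T]$ and $\varsigma\in(0,2]$,
\begin{align}
\int_0^\infty\norm{S_\epsilon(s)h}^2\,ds&\le\epsilon^2\norm{h}^2,\label{eq:layer}\\
\norm{S_\epsilon(t)\phi-S(t)\phi}&\le C\epsilon\norm{\phi}_{H^2_x},\label{eq:diffusion}\\
\norm{PS_\epsilon(t)h}_{H^{-\varsigma}_x}&\le C\epsilon^{\varsigma/2}\norm{h}.\label{eq:layer-weak}
\end{align}
\end{proposition}

The second involves only $\delta$. Define
\[
\Lambda=\norm{q}_{L^2_TX},\qquad Z(t)=\int_0^t\bigl(q(s)-\bar\sigma\bigr)ds,\qquad z=\sup_{t\le T}\norm{Z(t)}_X.
\]

\begin{proposition}\label{prop:lln}
One has $\E\Lambda^2\le C$ and $\E z^2\le C\delta$.
\end{proposition}

The third is deterministic: it holds for any $q\in L^2_TX$ and $u_0\in\HH$. Write $\rho_0=Pu_0$ and $h=Qu_0$, and split the solution of~\eqref{eq:duhamel} into a diffusive part, an initial layer and a remainder:
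\begin{equation}\label{eq:splitting}
u(t)=\bar S(t)\rho_0+S_\epsilon(t)h+R(t).
\end{equation}

\begin{proposition}\label{prop:pathwise}
For every $\phi\in X$,
\begin{equation}\label{eq:pathwise}
\sup_{t\le T}\norm{R(t)}\le Ce^{C\Lambda}\Bigl(\norm{\rho_0-\phi}+\epsilon\norm{h}+(\epsilon+z)\norm{\phi}_X\Bigr).
\end{equation}
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:weak} and~\ref{thm:strong}}

We first show that $R\to0$ in probability in $\C^0_T\HH$. Let $\Pi_N$ be the projection onto the modes with $\omega_k\le N^2$. Apply~\eqref{eq:pathwise} with
\[
\phi=\Pi_N\rho_0,\qquad N=\kappa^{-1/(2n)},\qquad\kappa=\epsilon+\sqrt\delta,
\]
so that $\norm{\phi}_X\le N^n\norm{\rho_0}\le\kappa^{-1/2}\norm{u_0}$. Both $\Lambda$ and $\norm{u_0}$ are bounded in probability, and $\E[(\epsilon+z)^2\kappa^{-1}]\le C\kappa$ by Proposition~\ref{prop:lln}. Hence the last two terms of~\eqref{eq:pathwise} tend to $0$ in probability. For the first term, fix $\eta>0$ and $N_0$. Eventually $N\ge N_0$, so the portmanteau theorem gives
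\[
\limsup_{(\epsilon,\delta)\to(0,0)}\PP\bigl(\norm{\rho_0\ed-\Pi_N\rho_0\ed}\ge\eta\bigr)\le\PP\bigl(\norm{\bar\rho_0-\Pi_{N_0}\bar\rho_0}\ge\eta\bigr).
\]
The right-hand side tends to $0$ as $N_0\to\infty$. This proves the claim on $R$.

We may assume $\varsigma\le2$. By~\eqref{eq:splitting}, \eqref{eq:layer} and~\eqref{eq:layer-weak},
\[
\norm{u-\bar S\rho_0\ed}_{L^2_T\HH}+\norm{Pu-\bar S\rho_0\ed}_{\C^0_TH^{-\varsigma}_x}\le C\norm{R}_{\C^0_T\HH}+C\epsilon^{\varsigma/2}\norm{u_0},
\]
which tends to $0$ in probability. By~\eqref{eq:Sbar} and the continuous mapping theorem, $\bar S\rho_0\ed\to\bar S\bar\rho_0=\bar\rho$ in distribution in $\C^0_TL^2_x$, hence also in $L^2_T\HH$ and in $\C^0_TH^{-\varsigma}_x$. Adding a term which tends to $0$ in probability does not change a limit in distribution (Slutsky's lemma, \cite[Theorem~3.1]{Bil}). Therefore $Pu\to\bar\rho$ in $\C^0_TH^{-\varsigma}_x$ and $u\to\bar\rho$ in $L^2_T\HH$, in distribution. Applying $P$ to the second limit gives the convergence of $\rho\ed$ in $L^2_TL^2_x$, and multiplying it by $\M$ gives that of $f\ed$.

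Finally, if $\bar\rho_0$ is deterministic then so is $\bar\rho$, and convergence in distribution to a constant implies convergence in probability.\qed

\section{Proof of the auxiliary results}\label{sec:proofs}

\subsection{The kinetic semigroup}

\begin{proof}[Proof of Proposition~\ref{prop:semigroup}]
By Parseval's identity, we can treat each mode $k$ separately.

\emph{Proof of~\eqref{eq:layer}.} Let $y\in\VV$ with $Py=0$. Since $G_k^*=G_{-k}$ and $y=Qy$,
\begin{equation}\label{eq:duality}
|Pe^{tG_k}y|=|(e^{tG_k}y,1)_\VV|=|(y,Qe^{tG_{-k}}1)_\VV|\le\norm{y}_\VV\norm{Qe^{tG_{-k}}1}_\VV.
\end{equation}
We now use~\eqref{eq:dissipation} twice, once for $(k,y)$ and once for $(-k,1)$:
\begin{equation}\label{eq:layer-mode}
\int_0^\infty\norm{e^{tG_k}y}_\VV^2\,dt\le\int_0^\infty\Bigl(\norm{Qe^{tG_k}y}_\VV^2+\norm{y}_\VV^2\norm{Qe^{tG_{-k}}1}_\VV^2\Bigr)dt\le\epsilon^2\norm{y}_\VV^2.
\end{equation}
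Take $y=\hat h_k$ and sum over $k$.

\emph{Proof of~\eqref{eq:diffusion}.} It suffices to show that
\begin{equation}\label{eq:diffusion-mode}
\norm{e^{tG_k}1-e^{-t\lambda_k}}_\VV\le C\epsilon\omega_k,\qquad t\in[0,T].
\end{equation}
The left-hand side is at most $2$, so we may assume $\epsilon|k|\le1$. Set $\alpha=ik\cdot a$, $\beta=ik\cdot b$ and $\psi=1-\epsilon\alpha$. Then $P\alpha=0$, $Q\psi=-\epsilon\alpha$ and $\lambda_k=P(\beta-\alpha^2)$. The terms of order $1/\epsilon$ cancel in $G_k\psi$, and
\[
(G_k+\lambda_k)\psi=y+\epsilon\alpha\beta,\qquad\text{where }y=\alpha^2-\beta+\lambda_k-\epsilon\lambda_k\alpha.
\]
Here $Py=0$ and $\norm{y}_\VV+\norm{\alpha\beta}_\VV\le C\omega_k$. Thus, by the Cauchy--Schwarz inequality and~\eqref{eq:layer-mode},
\[
\norm{e^{tG_k}\psi-e^{-t\lambda_k}\psi}_\VV=\Bigl\lVert\int_0^te^{-(t-s)\lambda_k}e^{sG_k}(y+\epsilon\alpha\beta)\,ds\Bigr\rVert_\VV\le\epsilon\sqrt T\norm{y}_\VV+\epsilon T\norm{\alpha\beta}_\VV\le C\epsilon\omega_k.
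\]
Since $\norm{\psi-1}_\VV\le C\epsilon|k|$, this gives~\eqref{eq:diffusion-mode}.

\emph{Proof of~\eqref{eq:layer-weak}.} As $Q$ annihilates constants, \eqref{eq:diffusion-mode} yields
\[
\norm{Qe^{tG_{-k}}1}_\VV\le\min(1,C\epsilon\omega_k)\le C(\epsilon\omega_k)^{\varsigma/2}.
\]
Insert this in~\eqref{eq:duality} with $y=\hat h_k$, square, multiply by $\omega_k^{-\varsigma}$ and sum over $k$.
\end{proof}

\subsection{The law of large numbers}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Since $\norm{\sigma(\ell)}_X\le C(1+\norm{\ell}_E)$, the second moments of $\norm{q(t)}_X$ and $\norm{Z'(t)}_X$ are bounded by $C$. In particular $\E\Lambda^2\le C$. The invariance of $\nu$ and the coupling give
\[
\norm{\E\sigma(m_\ell(t))-\bar\sigma}_X\le\int_E\norm{\E\sigma(m_\ell(t))-\E\sigma(m_{\ell'}(t))}_X\,d\nu(\ell')\le C\gamma_{\rm mix}(t)(1+\norm{\ell}_E).
\]
For $s\le s'$, the Markov property at time $s/\delta^2$ then implies
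\[
\bigl|\E(Z'(s),Z'(s'))_X\bigr|\le C\gamma_{\rm mix}\Bigl(\frac{s'-s}{\delta^2}\Bigr)\E\bigl[(1+\norm{m^\delta(s)}_E)^2\bigr]\le C\gamma_{\rm mix}\Bigl(\frac{s'-s}{\delta^2}\Bigr).
\]
Integrating over $0\le s\le s'\le t$, we obtain
\begin{equation}\label{eq:variance}
\E\norm{Z(t)}_X^2\le C\delta^2,\qquad t\in[0,T].
\end{equation}
Finally $z^2\le2\int_0^T\norm{Z}_X\norm{Z'}_X\,dt$, so $\E z^2\le C\delta$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The pathwise estimate}

\begin{proof}[Proof of Proposition~\ref{prop:pathwise}]
Let $r(t)=\bar S(t)\phi$. By~\eqref{eq:Sbar} and the equation $r'=\A r-\bar\sigma r$, we have $\norm{r(t)}_X+\norm{r'(t)}\le C\norm{\phi}_X$. Since $\bar\sigma=q-Z'$, formula~\eqref{eq:duhamel-limit} reads
\begin{equation}\label{eq:r}
r(t)=S(t)\phi-\int_0^tS(t-s)[qr](s)\,ds+I(t),\qquad I(t)=\int_0^tS(t-s)[Z'r](s)\,ds.
\end{equation}
An integration by parts in time, performed on each Fourier mode, gives
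\[
I(t)=Z(t)r(t)+\int_0^tS(t-s)\bigl[\A(Zr)-Zr'\bigr](s)\,ds.
\]
Because $X$ is an algebra contained in $H^2_x$ and in $\C^0(\T^d)$, it follows that
\begin{equation}\label{eq:I}
\norm{I(t)}\le C\bigl(\norm{Z(t)}_X+\norm{Z}_{L^2_TX}\bigr)\norm{\phi}_X\le Cz\norm{\phi}_X.
\end{equation}

Set $w(t)=u(t)-r(t)-S_\epsilon(t)h$. Subtracting~\eqref{eq:r} from~\eqref{eq:duhamel}, we find
\begin{align*}
w(t)={}&S_\epsilon(t)(\rho_0-\phi)-I(t)\\
&+(S_\epsilon-S)(t)\phi-\int_0^t(S_\epsilon-S)(t-s)[qr](s)\,ds\\
&-\int_0^tS_\epsilon(t-s)\bigl[q(s)S_\epsilon(s)h\bigr]ds-\int_0^tS_\epsilon(t-s)[qw](s)\,ds.
\end{align*}
By~\eqref{eq:diffusion} and $\norm{qr}_{H^2_x}\le C\norm{q}_X\norm{\phi}_X$, the second line has norm at most $C\epsilon(1+\Lambda)\norm{\phi}_X$. By~\eqref{eq:layer} and the Cauchy--Schwarz inequality, the first integral of the third line has norm at most $C\epsilon\Lambda\norm{h}$. As $S_\epsilon$ is a contraction, we conclude that
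\begin{equation}\label{eq:gronwall}
\norm{w(t)}\le\norm{\rho_0-\phi}+\norm{I(t)}+C\epsilon(1+\Lambda)\bigl(\norm{\phi}_X+\norm{h}\bigr)+C\int_0^t\norm{q(s)}_X\norm{w(s)}\,ds.
\end{equation}
Since $\int_0^T\norm{q}_X\,dt\le\sqrt T\Lambda$, Gronwall's lemma and~\eqref{eq:I} bound $\sup_{t\le T}\norm{w(t)}$ by the right-hand side of~\eqref{eq:pathwise}. The same bound holds for $R=w+\bar S(\phi-\rho_0)$, by~\eqref{eq:Sbar}.
\end{proof}

\begin{remark}\label{rem:rate}
Suppose in addition that $\norm{\rho_0\ed}_X$ is bounded in probability, and take $\phi=\rho_0$, so that $w=R$. Apply Gronwall's lemma to the integral term of~\eqref{eq:gronwall}, keeping the first bound in~\eqref{eq:I}. This gives
\[
\norm{R}_{L^2_T\HH}\le Ce^{C\Lambda}\Bigl(\epsilon\norm{h}+\bigl(\epsilon+\norm{Z}_{L^2_TX}\bigr)\norm{\rho_0}_X\Bigr).
\]
By~\eqref{eq:layer} and~\eqref{eq:variance}, the quantity $(\epsilon+\delta)^{-1}\norm{f\ed-\M\bar S\rho_0\ed}_{L^2_T\fSet}$ is then bounded in probability. Rates of convergence were left open in~\cite{BR}.
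\end{remark}

\end{document}
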